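\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Flame speed can increase at every Markstein number]
{Turbulent Flame Speed Can Increase at Every Markstein Number}
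\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effective burning velocity $c(d)$ of the curvature G-equation in
three-dimensional shear flows as a function of the Markstein number $d$. Tran,
Xin and Yu found a flow with $c'(0^+)>0$ in the direction $(2,2,1)$. We prove
that, for every direction $(p,1)$ and every $d_0\ge0$ with $(p,d_0)\ne(0,0)$,
there are smooth shear flows for which the physical cutoff is inactive and
$c'(d_0)$ is arbitrarily large. In the excluded case no increase is possible.
We also answer their question on weak flows in Diophantine directions. The
slowdown need not persist as $d\to0^+$, and we locate the Markstein number at
which speedup changes to slowdown.
\end{abstract}

\maketitle

\section{Introduction}

In the G-equation model of premixed combustion, a flame is the zero level set
of a function $G$. It is carried by a fluid with velocity $V$ and burns at a
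speed that depends on its mean curvature \cite{M1951,Peters2000}. After
normalization, the equation is
\[
G_t+\Big(1-d\diver\frac{DG}{|DG|}\Big)_+|DG|+V\cdot DG=0 .
\]
The constant $d\ge0$ is the Markstein number, and the cutoff $(\cdot)_+$ keeps
the local burning speed nonnegative. The long-time speed of an initially planar
front, when it exists, is called the turbulent flame speed or effective burning
velocity. It exists for two-dimensional cellular flows \cite{GLXY}, but it can
fail to exist for strong three-dimensional shear flows \cite{MMTXY}. See
\cite{XYR} for a survey.

Since curvature flattens the front, the flame speed has long been expected to
decrease with $d$. Lyu, Xin and Yu \cite{LXY} proved this for two-dimensional
shear flows. The three-dimensional problem was posed in
\cite[Question~1]{MMTXY} and \cite[Question~8]{XYR}, and Tran, Xin and Yu
\cite{TXY} recently gave a counterexample at $d=0$ in the direction $(2,2,1)$.
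Here we determine all directions and Markstein numbers at which the flame speed
can have a positive derivative.

Let $V=(0,0,f(x_1,x_2))$ with $f\in C^\infty(\T^2)$, where $\T^2=\R^2/\Z^2$.
This flow has no effect on a planar front with horizontal normal. By symmetry
and homogeneity, it therefore suffices to consider the directions $P=(p,1)$
with $p\in\R^2$. The cell problem without cutoff is
\begin{equation}\label{eq:cell}
\Big(1-d\diver\frac{p+Dv}{\sqrt{1+|p+Dv|^2}}\Big)\sqrt{1+|p+Dv|^2}+f(x)=c(d)
\qquad\text{in }\T^2 .
\end{equation}
It is solvable for exactly one constant $c(d)$. The corrector $v$ is smooth if
$d>0$ (see \cite{LS} and \cite[Section~3]{MMTXY}), and is a Lipschitz viscosity
solution if $d=0$ (see \cite{Tran}). If $c(d)\ge\max f$, the first factor in
\eqref{eq:cell} is nonnegative. The cutoff is then inactive, and $c(d)$ is the
effective burning velocity in the direction $P$.

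\begin{theorem}\label{theo:main}
Let $p\in\R^2$ and $d_0\ge0$ with $(p,d_0)\ne(0,0)$, and let $\Lambda>0$. There
exists $f\in C^\infty(\T^2)$ such that

{\rm(i)} $\max_{\T^2}f<0$;

{\rm(ii)} $c(d_0)=0$;

{\rm(iii)} the derivative $c'(d_0)$, taken from the right if $d_0=0$, exists
and satisfies
\[
c'(d_0)>\Lambda .
\]
\end{theorem}

\begin{remark}
The range of $(p,d_0)$ is optimal. If $p=0$, then $c(d)\le1+\max f=c(0)$ for
all $f$ and $d$, as noted in \cite{MMTXY}. Even in this direction, however,
monotonicity fails at every $d_0>0$.
\end{remark}

\begin{remark}
By {\rm(i)} and {\rm(ii)}, the cutoff is inactive for $d$ near $d_0$, so the
theorem concerns the physical flame speed. The main theorem of \cite{TXY} is
the case $p=(2,2)$, $d_0=0$. The appendix of \cite{TXY} also has an example with
$p=0$ and $c'(1)>0$. There $\max f>8$ while $c(1)$ is close to $1$, so that
example concerns only the equation without cutoff.
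\end{remark}

\subsection*{Weak flows in Diophantine directions}

Let $f=\delta h$, where $h\in C^\infty(\T^2)$ is nonzero and has mean
$\langle h\rangle=0$. Write $c_\delta(d)$ for the constant in \eqref{eq:cell}.
The cutoff is inactive for small $\delta$. If $P$ is Diophantine and $d>0$ is
fixed, the expansion in \cite[Section~2.2]{LXY} gives
$c_\delta(d)<c_\delta(0)$ for small $\delta$. It is asked in \cite{TXY} whether
this inequality survives when $\delta$ is fixed and $d\to0^+$.

We call $(p,h)$ \emph{nonresonant} if there is $C>0$ such that
$|p\cdot k|\ge C^{-1}|k|^{-C}$ for every nonzero $k\in2\pi\Z^2$ that is a sum of
at most seven Fourier frequencies of $h$. If $P$ is Diophantine, this holds for
every $h$. Set
\[
\omega=\frac p{|P|},\qquad \partial=\omega\cdot D,\qquad
\Box=\Delta-\partial^2,\qquad Q(k)=|k|^2-(\omega\cdot k)^2 .
\]
For nonresonant $(p,h)$, let $\varphi$ and $\psi$ be the smooth functions with
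the same frequencies as $h$ that solve $\partial\varphi=-h$ and
$\partial\psi=\Box\varphi$. Define
\begin{equation}\label{eq:BC}
\cB=\frac{\langle Q(D\psi)\rangle}{2|P|}>0,\qquad
\cC=-\frac{\langle\psi^2\,\partial^2\varphi+Q(D\varphi)\,\Box\varphi\rangle}{2|P|^2}.
\end{equation}

\begin{theorem}\label{theo:weak}
Let $(p,h)$ be nonresonant. There are $K,\delta_0>0$ such that, for all
$0<\delta<\delta_0$ and all $d>0$,
\[
c_\delta(d)>c_\delta(0)\quad\text{if }d<\frac{\cC}{\cB}\,\delta-K\delta^2,
\qquad\qquad
c_\delta(d)<c_\delta(0)\quad\text{if }d>\frac{\cC}{\cB}\,\delta+K\delta^2 .
\]
For every $p\ne0$, there is a trigonometric polynomial $h$ such that $(p,h)$ is
nonresonant and $\cC>0$.
\end{theorem}

Thus the answer is negative in every Diophantine direction. In such a
direction $\cC$ is a nonzero continuous cubic form in $h$. Hence, for an open
dense set of $h$ and for small $\delta$, one of the flows $\pm\delta h$ has
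$c(d)>c(0)$ for all small $d>0$, and the other has $c(d)<c(0)$ for all $d>0$.

\section{Ideas Leading to the Proof}

This section is informal and is not used later. As in \cite{TXY}, we choose the
corrector first and read off $f$ from \eqref{eq:cell}. At $d_0=0$ we follow the
mechanism found there: the derivative is an average of the curvature term along
characteristics, and it first appears at third order in the amplitude. For
Theorem~\ref{theo:weak} the flow is prescribed and the inviscid corrector need
not be smooth. We replace a KAM construction by a finite expansion and a
one-sided Hessian bound.

For large $d_0$ a different mechanism is needed. Conditions (i) and (ii) force
the mean curvature of the front to be less than $1/d_0$. The front is then
nearly flat on most of the torus, but it may be strongly curved in the other
direction on small sets. We think of these sets as obstacles, each of which
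exerts a drag on the front. Measure the drag by the integral of minus the mean
curvature. The flame speed increases with $d$ if the logarithmic derivative of
the drag with respect to $1/d$ exceeds $1$.

A cloud of tiny obstacles is again an obstacle. Let $F(q,\xi)$ be the supremum
of the logarithmic derivatives obtained from finite hierarchies of clouds,
where $q$ is the ambient slope and $\xi$ is its rate of change. We show that
$F\equiv+\infty$. The function $F$ satisfies a super-mean-value inequality. If
it were finite somewhere, it would attain a positive minimum. The minimum would
then spread to all of $\R^4$, because the conformal class of the linearized
mean curvature operator changes with the slope. This is impossible, since $F$
is unbounded.

\subsection*{Connection with earlier methods}

Replacing a distributed force by a dilute array of obstacles is in the spirit
of Cioranescu and Murat \cite{CM}. Iterating the replacement resembles the use
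of lamination hulls in convex integration \cite{MS}, and the random walk of the
slope across scales resembles that of the Cauchy transform on Garnett's Cantor
set \cite{Ga}. The spreading of the minimum follows Bony's argument with
exterior normals \cite{Bony}. The Hessian bound in Section~\ref{sec:weak} is a
version of the semiconcavity estimate of Bernard, Kaloshin and Zhang for nearly
integrable Hamiltonians \cite{BKZ}. We prove the forms of these ideas that we
need.

\section*{Summary and Outlook}

No restriction on the direction $(p,1)$ or on the size of $d>0$ restores
monotonicity for three-dimensional shear flows. Some questions remain. For
$d_0>0$, our proof gives no bound on the size of $f$ or on the length of the
interval on which $c$ increases. We do not decide whether $c(d_0)>c(0)$ can
occur for large $d_0$. Finally, if $\cC=0$, Theorem~\ref{theo:weak} leaves the
range $d\le K\delta^2$ open.

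\section{Proof of Theorem \ref{theo:main} for positive Markstein numbers}
\label{sec:positive}

For $q\in\R^2$, let
\[
S(q)=\sqrt{1+|q|^2},\qquad X(q)=DS(q)=\frac q{S(q)},\qquad A(q)=D^2S(q),
\]
so that $A(q)^{-1}=S(q)(I+q\otimes q)$. We write
\[
\cM[u]=-\diver X(Du)=-A(Du):D^2u,\qquad \cL_uw=-\diver\big(A(Du)Dw\big).
\]
Thus $\cL_u$ is the linearization of $\cM$ at $u$. With $u=p\cdot x+v$, the
left side of \eqref{eq:cell} is
\[
H_d[u]=S(Du)\big(1+d\,\cM[u]\big)+f .
\]
By the maximum principle, every $u$ with $u-p\cdot x\in C^2(\T^2)$ satisfies
\begin{equation}\label{eq:comparison}
\min H_d[u]\le c(d)\le\max H_d[u].
\end{equation}

We fix a smooth radial cutoff $\zeta$ that equals $1$ on $B_{1/2}$ and is
supported in $B_1$. We also fix a smooth convex function $\Theta$ with
\begin{equation}\label{eq:Theta}
\Theta(r)=0\ \text{ for }r\le-1,\qquad \Theta(r)=r\ \text{ for }r\ge1,\qquad
\Theta''\ge\Theta'(1-\Theta').
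\end{equation}
For example, take $\Theta'(r)=\frac12\big(1+\tanh\tan\frac{\pi r}2\big)$ on
$(-1,1)$.

\subsection*{Admissible pairs}

Fix $p\in\R^2$, $d_0>0$ and $\Lambda>0$. For a lower semicontinuous function
$F:\R^2\times\R^2\to(-\infty,\infty]$, the set
\[
\cO_F=\{(q,\xi,\sigma)\in\R^5:\ \sigma<F(q,\xi)\}
\]
is open. A pair $(u,w)$ with $u-p\cdot x$ and $w$ in $C^2(\T^2)$ is
\emph{$F$-admissible} if
\[
\mu:=\frac1{d_0}+\cM[u]>0,\qquad
\dot\mu:=\frac1{d_0}+\Lambda+\cL_uw<\mu\,F(Du,Dw)\qquad\text{in }\T^2 .
\]
These conditions are open in $C^2$, so an admissible pair can be taken smooth.
Let
\[
F_0(q,\xi)=1-\frac{q\cdot\xi}{1+|q|^2}.
\]

\begin{lemma}\label{lem:reduction}
If an $F_0$-admissible pair exists, then the conclusion of
Theorem~\ref{theo:main} holds.
\end{lemma}

\begin{proof}
Let $(u,w)$ be smooth and $F_0$-admissible. Write $S=S(Du)$ and set
$f=-d_0S\mu<0$. Then $H_{d_0}[u]=0$, which gives (i) and (ii). The
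linearization of $H_{d_0}$ at $u$ is
\[
\cP z=d_0S\,\big(\cL_uz+\mu S^{-2}Du\cdot Dz\big).
\]
It is uniformly elliptic and has no zeroth-order term. Hence
$(z,a)\mapsto\cP z-a$ is an isomorphism from
$(C^{2,1/2}(\T^2)/\R)\times\R$ onto $C^{0,1/2}(\T^2)$. By the implicit function
theorem, $c(d)$ and the corrector are smooth in $d$ near $d_0$. The derivative
$v'$ of the corrector satisfies $\cP v'+S\cM[u]=c'(d_0)$. Therefore
\[
\cP\Big(v'+\frac w{d_0}\Big)
=c'(d_0)+S\Big(\frac1{d_0}+\cL_uw-\mu F_0(Du,Dw)\Big)<c'(d_0)-\Lambda .
\]
The left side is nonnegative at a maximum point of $v'+w/d_0$.
\end{proof}

\subsection*{Obstacles}

Let $C^{j}_\beta$ be the space of functions on $\R^2$ for which the norm
\[
\|g\|_{C^{j,1/2}(B_2)}+\sup_{R\ge1}R^\beta\|g(R\,\cdot)\|_{C^{j,1/2}(B_4\setminus B_1)}
\]
is finite, and put $\cX=C^2_{1/2}$ and $\cY=C^0_{5/2}$. The fundamental solution
of $-A(q):D^2$ is
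\[
\Gamma_q(y)=-\frac{\log(y\cdot A(q)^{-1}y)}{4\pi\sqrt{\det A(q)}} .
\]
Let $\tilde\Gamma_q=(1-\zeta)\Gamma_q$. A \emph{profile} with slope $q$ is a
function
\[
U(y)=q\cdot y+s\,\tilde\Gamma_q(y)+g(y),\qquad s\in\R,\quad g\in\cX .
\]
A \emph{variation} of $U$ with slope $\xi$ is the derivative of this expression
with respect to $(q,s,g)$ in a direction
$(\xi,\dot s,\dot g)\in\R^2\times\R\times\cX$, that is,
\[
W(y)=\xi\cdot y+\dot s\,\tilde\Gamma_q(y)+s\,\xi\cdot\partial_q\tilde\Gamma_q(y)+\dot g(y).
\]
Since $A(DU)-A(q)\in C^0_1$ and $D^2U\in C^0_2$, the map
$(q,s,g)\mapsto\cM[U]$ is smooth with values in $\cY$. Its derivative is
$\cL_UW$. Moreover,
\begin{equation}\label{eq:flux}
\int_{\R^2}\cM[U]=s,\qquad \int_{\R^2}\cL_UW=\dot s,\qquad
\int_{\R^2}\cM[U]\,(DU-q)=0 .
\end{equation}
The first identity follows from the divergence theorem, and the second is its
derivative. For the third, write
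\[
\cM[U](\partial_iU-q_i)=\partial_i\big[S(DU)-S(q)-X(q)\cdot(DU-q)\big]
-\diver\big[(X(DU)-X(q))(\partial_iU-q_i)\big]
\]
and note that both brackets are $O(|y|^{-2})$. The following linear fact is
proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:linear}
Let $U$ be a profile, and let $b\in\cY^2$, $h\in\cY$ and $\xi\in\R^2$. There is
a unique variation $W$ of $U$ with slope $\xi$ such that
$\cL_UW+b\cdot DW=h$. Its parameters $(\dot s,\dot g)$ depend continuously on
$(q,s,g,b,h,\xi)$.
\end{lemma}

A profile is \emph{positive} if $\inf_y(1+|y|)^{5/2}\cM[U](y)>0$. To obtain
examples, let $Y_q\in\R\tilde\Gamma_q+\cX$ solve
\[
-A(q):D^2Y_q=m_q:=(1+y\cdot A(q)^{-1}y)^{-5/4}.
\]
Then $Y_q=\Gamma_q*m_q$ is a function of $y\cdot A(q)^{-1}y$, and
\begin{equation}\label{eq:small}
\cM[q\cdot y+\theta Y_q]=\theta m_q+O(\theta^2)\quad\text{in }\cY,
\end{equation}
locally uniformly in $q$. So $q\cdot y+\theta Y_q$ is positive for small
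$\theta>0$.

An \emph{$F$-obstacle} at $(q,\xi)$ is a positive profile $U$ with slope $q$,
together with a variation $W$ with slope $\xi$, such that the closure of the
range of the bounded map
\[
J=\Big(DU,\ DW,\ \frac{\cL_UW}{\cM[U]}\Big):\R^2\to\R^5
\]
lies in $\cO_F$. Its \emph{rate} is $\dot s/s$. Let $TF(q,\xi)$ be the supremum
of the rates of all $F$-obstacles at $(q,\xi)$.

An $F$-obstacle remains one if $(q,\xi)$ is moved slightly while
$(s,g,\dot s,\dot g)$ is kept fixed. Thus $TF$ is lower semicontinuous. Also
$TF\ge F$. Indeed, given $\sigma<F(q,\xi)$, take $U=q\cdot y+\theta Y_q$ and
solve $\cL_UW=\sigma\cM[U]$. The rate is $\sigma$, and $J\to(q,\xi,\sigma)$
uniformly as $\theta\to0$.

\begin{lemma}\label{lem:glue}
If a $TF$-admissible pair exists, then an $F$-admissible pair exists.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We construct the new pair. Let $(u,w)$ be smooth and
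$TF$-admissible. By compactness of $\T^2$, there are $\eta>0$, a compact set
$\mathcal K$ with $\dist(\mathcal K,\R^5\setminus\cO_F)>2\eta$, and for each
$x\in\T^2$ an $F$-obstacle at $(Du(x),Dw(x))$ such that
\begin{equation}\label{eq:uniform}
J(\R^2)\subset\mathcal K,\qquad \cM[U]\ge\eta(1+|y|)^{-5/2},\qquad
\frac{\dot s}s\ge\frac{\dot\mu(x)}{\mu(x)}+\eta .
\end{equation}
Moreover, the parameters $(s,g,\dot s,\dot g)$ can be taken from a finite list.

The function $G_q=\Theta(\Gamma_q)$ has compact support and equals $\Gamma_q$
near $0$. Hence
\[
-A(q):D^2G_q=\delta_0-\pi_q,\qquad
\pi_q=\Theta''(\Gamma_q)\,A(q)D\Gamma_q\cdot D\Gamma_q\ge0,\qquad \int\pi_q=1,
\]
where $\delta_0$ is the Dirac mass. The function $\pi_q$ is smooth in $(q,y)$ and
is supported in an annulus.

We will choose $\tau\in(0,\frac12)$ small, then $R$ large, and then $\ep$ small
with $1/\ep\in\mathbb N$. Let $x_j$ run through $\ep\Z^2$, and give the index
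$j$ to the obstacle chosen at $x_j$. Set
\[
\ell=R\ep,\qquad r_j=(1-\tau)\ep^2\mu(x_j)/s_j,
\]
and, with $z=x-x_j$,
\[
\phi_j(x)=r_j\Big[s_jG_{q_j}\Big(\frac z\ell\Big)
-s_j(\zeta\Gamma_{q_j})\Big(\frac z{r_j}\Big)
+\zeta\Big(\frac z\ell\Big)g_j\Big(\frac z{r_j}\Big)\Big].
\]
Let $\dot\phi_j$ be the derivative of this expression with respect to
$(q_j,s_j,g_j)$ in the direction $(\xi_j,\dot s_j,\dot g_j)$, with $r_j$ and
$\ell$ held fixed. Both functions are supported in $\{|z|\le C\ell\}$. For large
$R$ we have, up to additive constants,
\begin{equation}\label{eq:inner}
\phi_j=r_jU_j(z/r_j)-q_j\cdot z,\qquad
\dot\phi_j=r_jW_j(z/r_j)-\xi_j\cdot z\qquad\text{for }|z|\le\ep .
\end{equation}
Define $\tilde u=u+\sum_j\phi_j$ and $\tilde w=w+\sum_j\dot\phi_j$. Then
$\tilde u-p\cdot x$ and $\tilde w$ belong to $C^2(\T^2)$.

\smallskip
\noindent{\bf Step 2.} We compute the two operators at a point $x$. All
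estimates are uniform in $x$, and in this step the constants may depend on $R$.
Let $x_0$ be a lattice point nearest to $x$, and put
\[
y=\frac{x-x_0}{r_0},\qquad \lambda=1+|y|\le\frac C\ep,\qquad
m=\frac{\cM[U_0](y)}{r_0}\ge\frac{\ep^{-2}\lambda^{-5/2}}C,\qquad
\sigma=\frac{\cL_{U_0}W_0}{\cM[U_0]}(y).
\]
At $x$, the functions $\phi_0,\dot\phi_0$ have gradients $O(\lambda^{-1})$ and
Hessians $O(\ep^{-2}\lambda^{-2})$. Only $O(1)$ other indices contribute. For
these $|x-x_j|\ge\ep/2$, so $\phi_j,\dot\phi_j$ have gradients $O(\ep)$ and
Hessians $O(1)$. Consequently,
\begin{equation}\label{eq:jets}
(D\tilde u,D\tilde w)(x)=(DU_0,DW_0)(y)+O(\ep).
\end{equation}
This vector also differs by $O(\lambda^{-1})$ from $(Du,Dw)(x)$ and from each
contributing $(q_j,\xi_j)$.

Both $\cM[\tilde u]$ and $\cL_{\tilde u}\tilde w$ are linear in the Hessians,
with coefficients that are smooth in the gradients. We freeze the coefficients
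at $(DU_0,DW_0)(y)$ in the terms coming from $\phi_0,\dot\phi_0$, at
$(Du,Dw)(x)$ in those coming from $u,w$, and at $(q_j,\xi_j)$ in the others. The
total error is at most
\[
C(\ep^{-1}\lambda^{-2}+\lambda^{-1})\le C\ep^{-1}\lambda^{-2}\le C\ep^{1/2}m .
\]
For $j\ne0$, the middle term of $\phi_j$ vanishes near $x$, and the last term
has Hessian $O(\ep^{1/2})$. The same holds for $\dot\phi_j$. Write
$z_j=(x-x_j)/\ell$, and note that $\pi_{q_0}$ vanishes near $z_0$. Using
\eqref{eq:inner}, we obtain, as $\ep\to0$,
\begin{align*}
\cM[\tilde u]&=(1+o(1))m+\cM[u]
-\frac{1-\tau}{R^2}\sum_j\mu(x_j)\,\pi_{q_j}(z_j)+o(1),\\
\cL_{\tilde u}\tilde w&=(\sigma+o(1))m+\cL_uw
-\frac{1-\tau}{R^2}\sum_j\mu(x_j)
\Big(\frac{\dot s_j}{s_j}\pi_{q_j}+\xi_j\cdot\partial_q\pi_{q_j}\Big)(z_j)+o(1).
\end{align*}

\smallskip
\noindent{\bf Step 3.} We check admissibility. Since $\pi_q\ge0$, we may bound
$\dot s_j/s_j$ from below by \eqref{eq:uniform}. Up to $o(1)$, the sums are then
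Riemann sums of mesh $1/R$ for $\int\pi_q=1$ and $\int\partial_q\pi_q=0$. The
quantities $\tilde\mu$ and $\dot{\tilde\mu}$ of the new pair therefore satisfy
\begin{align*}
\tilde\mu&=(1+o(1))m+\tau\mu+O(1/R)+o(1),\\
\dot{\tilde\mu}&\le(\sigma+o(1))m+\tau\dot\mu-(1-\tau)\eta\mu+O(1/R)+o(1).
\end{align*}
The constants in $O(1/R)$ do not depend on $\tau$, $R$ or $\ep$. Since $\sigma$
is bounded,
\[
\dot{\tilde\mu}-(\sigma+\eta)\tilde\mu
\le-(\eta-o(1))m-\tfrac12\eta\min\mu+C(\tau+1/R)+o(1).
\]
Choosing $\tau$, $R$ and $\ep$ in this order gives $\tilde\mu>0$ and
$\dot{\tilde\mu}<(\sigma+\eta)\tilde\mu$. Finally,
$\sigma+\eta<F(D\tilde u,D\tilde w)$ by \eqref{eq:jets} and the choice of
$\mathcal K$.
\end{proof}

\subsection*{The optimal rate is infinite}

From now on, let
\[
F_n=T^nF_0,\qquad F=\sup_nF_n .
\]
The function $F$ is lower semicontinuous. It is invariant under simultaneous
rotations of $q$ and $\xi$, because $F_0$ is and $T$ preserves this property. A
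compact subset of $\cO_F$ lies in some $\cO_{F_n}$, so $TF=F$. We mostly use
this identity in the following form.

\begin{lemma}\label{lem:mean}
Let $U$ be a positive profile with slope $q$. Suppose that $\gamma\in C^0_0$ and
$\beta\in(C^0_0)^2$ have limits at infinity, and that
\[
\gamma(y)+\beta(y)\cdot\xi'\le F(DU(y),\xi')\qquad
\text{for all }y\in\R^2\cup\{\infty\},\ \xi'\in\R^2 .
\]
If $W$ is the variation with slope $\xi$ that solves
$\cL_UW=(\gamma+\beta\cdot DW)\cM[U]$, then $F(q,\xi)\ge\dot s/s$.
\end{lemma}

\begin{proof}
If $\gamma$ is replaced by $\gamma-\eta$ with $\eta>0$, the solution gives an
$F$-obstacle. Use $TF=F$, and let $\eta\to0$ by Lemma~\ref{lem:linear}.
\end{proof}

The next lemma rests on an explicit minimal graph and is proved in
Section~\ref{sec:tower}.

\begin{lemma}\label{lem:nonneg}
We have $F\ge0$.
\end{lemma}

\begin{lemma}\label{lem:attained}
If $M:=\inf F$ is finite, then it is attained and $M>0$.
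\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We show that there are $a,\rho>0$ such that
\begin{equation}\label{eq:coercive}
F(q,\xi)\ge a|\xi|\qquad\text{for }|q|\le\rho .
\end{equation}
Fix a positive profile $U$ with slope $0$, and let $W^0$ be the variation with
slope $e_1$ that solves $\cL_UW^0=0$. At infinity,
$DU=-sy/(2\pi|y|^2)+O(|y|^{-3/2})$ and $DW^0\to e_1$. Hence $DU\cdot DW^0<0$ on
some ball. Let $0\le\chi\le1$ be a nonzero smooth function supported in that
ball. For $0<\eta<1$, take
\[
\gamma=0,\qquad \beta=-\eta\chi\,\frac{DU}{1+|DU|^2}.
\]
Lemma~\ref{lem:mean} applies because $F\ge\max(0,F_0)$. For $\xi=e_1$,
\eqref{eq:flux} gives $\dot s=\int\cM[U]\,\beta\cdot DW$. This is positive for
small $\eta$, since $DW\to DW^0$ as $\eta\to0$. Fix such an $\eta$.

Now vary the slope $q$ of $U$, keeping $s,g,\chi,\eta$ fixed. The solution $W$
is linear in $\xi$. We thus get $F(q,\xi)\ge b(q)\cdot\xi$ for small $q$, where
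$b$ is continuous and $b(0)\ne0$. Rotating $(q,\xi)$ so that $\xi$ points along
$b(0)$ gives \eqref{eq:coercive} with $a=|b(0)|/2$.

\smallskip
\noindent{\bf Step 2.} We show that $M_\rho:=\inf\{F(q,\xi):|q|\le\rho\}$ equals
$M$. Suppose that $M_\rho>M$. Let $\Psi\ge0$ be a smooth function on $\R^2$ that
equals $\log|q|$ plus a constant for $|q|\ge\rho/2$. For small $\ep>0$,
\[
I:=\inf_{q,\xi}\big(F(q,\xi)+\ep\Psi(q)\big)<M_\rho .
\]
Along a minimizing sequence, $q$ eventually stays in a compact subset $N$ of
$\{|q|\ge\rho\}$. For $q\in N$, let $U=q\cdot y+\theta Y_q$. By symmetry,
\[
\int m_q\,DY_q\otimes DY_q=\alpha(q)A(q)^{-1}\int m_q
\]
with $\alpha$ positive and continuous. Also $A(q)^{-1}:D^2\Psi(q)=-S(q)$.
Expand $\Psi$ about $q$. The linear term vanishes by the third identity in
\eqref{eq:flux}, so \eqref{eq:small} gives
\[
\frac1s\int\cM[U]\,\Psi(DU)=\Psi(q)-\frac{\theta^2}2\alpha(q)S(q)+O(\theta^3)
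\le\Psi(q)-\eta
\]
for some $\theta,\eta>0$ independent of $q\in N$. Apply Lemma~\ref{lem:mean}
with $\gamma=I-\ep\Psi(DU)$ and $\beta=0$. It gives
$F(q,\xi)+\ep\Psi(q)\ge I+\ep\eta$ for all $q\in N$ and all $\xi$, a
contradiction.

By \eqref{eq:coercive} and lower semicontinuity, $M=M_\rho$ is attained at a
point with $|q|\le\rho$. At that point $M\ge\max(a|\xi|,F_0(q,\xi))>0$.
\end{proof}

\begin{lemma}\label{lem:infinite}
We have $F\equiv+\infty$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:attained}, $M>0$ and the closed set
$E=\{F=M\}\subset\R^4$ is nonempty. Also $E\ne\R^4$, since $F_0$ is unbounded
above.

\smallskip
\noindent{\bf Step 1.} Let $(q,\xi)\in E$, let $U$ be a positive profile with
slope $q$, and let $W$ be the variation with slope $\xi$ that solves
$\cL_UW=M\cM[U]$. We claim that $(DU,DW)(y)\in E$ for all $y$.

Otherwise, there are a closed ball and $M'>M$ such that $F>M'$ near the image
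of the ball under $(DU,DW)$. Let $\chi\ge0$ be a nonzero smooth function
supported in the ball, and let $W_\eta$ be the variation with slope $\xi$ that
solves
\[
\cL_UW_\eta=(M-\eta^2+\eta\chi)\cM[U].
\]
For small $\eta>0$, the pair $(U,W_\eta)$ is an $F$-obstacle with rate
$M-\eta^2+\eta s^{-1}\int\chi\cM[U]>M$. This contradicts $TF(q,\xi)=M$.

\smallskip
\noindent{\bf Step 2.} Suppose that $(q,\xi)$ is a point of $E$ nearest to some
$z\notin E$, and write $z-(q,\xi)=n=(n_1,n_2)\in\R^2\times\R^2$. We claim that
\begin{equation}\label{eq:normal}
(q=0\ \text{ or }\ \xi=0)\qquad\text{and}\qquad n_1+Mn_2=0 .
\end{equation}
Every $z'\in E$ satisfies $n\cdot(z'-(q,\xi))\le\frac12|z'-(q,\xi)|^2$. By
Step~1, this applies to
\[
(DU,DW)(Ry)=(q,\xi)+\frac sR\Big(D\Gamma_q,\ MD\Gamma_q+D(\xi\cdot\partial_q\Gamma_q)\Big)(y)+O(R^{-3/2}),
\qquad y\ne0 .
\]
Let $R\to\infty$. The coefficient of $1/R$ is odd in $y$, so we get
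\[
(n_1+Mn_2)\cdot D\Gamma_q+n_2\cdot D(\xi\cdot\partial_q\Gamma_q)=0\qquad\text{for }y\ne0 .
\]
Both terms are locally integrable. Write $A=A(q)$ and
$\dot A=\xi\cdot\partial_qA(q)$. The Fourier transform of $D\Gamma_q$ is
$ik/(k\cdot Ak)$, and hence
\[
\big((n_1+Mn_2)\cdot k\big)\,(k\cdot Ak)=(n_2\cdot k)\,(k\cdot\dot Ak)
\qquad\text{for all }k\in\R^2 .
\]
Since $n\ne0$, this forces $n_2\ne0$. The polynomial $k\cdot Ak$ is irreducible
over $\R$, so $\dot A$ is a multiple of $A$. Differentiating
$A^{-1}=S(I+q\otimes q)$, we find
\[
q\otimes\xi+\xi\otimes q=t\,(I+q\otimes q)\qquad\text{for some }t\in\R .
\]
The left side has determinant $-(q_1\xi_2-q_2\xi_1)^2\le0$. Hence $t=0$, and so
$q=0$ or $\xi=0$. In either case $\dot A=0$, which gives $n_1+Mn_2=0$.

\smallskip
\noindent{\bf Step 3.} At almost every point, the gradient of the Lipschitz
function $\dist(\cdot,E)$ is either zero or of the form $n/|n|$ with $n$ as in
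Step~2. By \eqref{eq:normal}, this function is invariant under the translations
by $(e,Me)$, $e\in\R^2$. So is its zero set $E$. Take $z\notin E$ and a nearest
point $(q,\xi)\in E$. Then $(q+e,\xi+Me)$ is a point of $E$ nearest to
$z+(e,Me)$. Since $M>0$, we can choose $e$ so that $q+e$ and $\xi+Me$ are both
nonzero. This contradicts \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} for $d_0>0$]
By Lemma~\ref{lem:infinite}, $F_n(p,0)>1+d_0\Lambda$ for some $n$. This says
that the pair $(p\cdot x,0)$ is $F_n$-admissible. Applying Lemma~\ref{lem:glue}
$n$ times gives an $F_0$-admissible pair, and Lemma~\ref{lem:reduction}
completes the proof.
\end{proof}

\section{An obstacle with saturated drag}\label{sec:tower}

We now prove Lemma~\ref{lem:nonneg}. The idea is that the flux of a graph that
is vertical along a closed curve equals the length of the curve, and so cannot
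respond to the slope at infinity. For the general theory of minimal graphs over
exterior domains, see \cite{Kuwert}. We use an explicit one, given by the
Weierstrass representation \cite{Osserman}.

\begin{lemma}\label{lem:tower}
For each $q\in\R^2$, there are a compact convex set $K$, a solution $U_*$ of
$\cM[U_*]=0$ in $\R^2\setminus K$, and a number $s>0$ with the following
properties.

{\rm(a)} For every neighborhood of $K$, there is a smooth profile $U$ with slope
$q$, $\cM[U]\ge0$ and $\int\cM[U]=s$ such that $U-U_*$ is constant outside that
neighborhood.

{\rm(b)} There are Lipschitz functions $0\le\theta\le1$, vanishing near $K$ and
equal to $1$ outside a fixed ball, for which
$\int A(DU_*)D\theta\cdot D\theta$ is arbitrarily small.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We define the surface. Identify $\R^2$ with $\mathbb C$.
After a rotation, $q=2a/(1-a^2)$ with $0\le a<1$. For $|z|\le1$, set
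\[
B(z)=\frac{2a}{1+a^2}\cdot\frac{z-a}{1-az},\qquad
N(z)=\frac{1-B(z)}{(1+B(z))(1-az)^2},\qquad
\Phi(z)=\frac{N(z)}{(z-a)^2},
\]
and define
\[
y=\int\Phi\,dz-\overline{\int z^2\Phi\,dz},\qquad U_*=2\re\int z\Phi\,dz .
\]
Since $|B|<1$, the function $N$ is holomorphic and nonzero near the closed
disc. A computation gives $N'(a)/N(a)=-2a/(1+a^2)$. The residues of $\Phi$,
$z\Phi$ and $z^2\Phi$ at $a$ are real, and those of $\Phi$ and $z^2\Phi$ add up
to $(1+a^2)N'(a)+2aN(a)=0$. Hence $(y,U_*)$ is single valued for $z\ne a$. It is
the conformal minimal immersion
$\re\int(1-z^2,-i(1+z^2),2z)\Phi\,dz$.

The Jacobian of $z\mapsto y$ is $|\Phi|^2(1-|z|^4)$, which is positive for
$|z|<1$. On the circle $z=e^{i\alpha}$,
\[
\frac{dy}{d\alpha}=2i\bar z\,\re(z^2\Phi),\qquad
\re(z^2\Phi)=\frac1{|1-az|^4}\re\frac{1-B}{1+B}>0 .
\]
Thus $y$ runs once clockwise around a smooth uniformly convex set $K$, whose
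inner normal is $\bar z$. In terms of $t=1/(z-a)$, we have near $z=a$
\begin{equation}\label{eq:end}
y=L(t)+a_1\log|t|+h_1(1/t),\qquad U_*-q\cdot y=a_2\log|t|+h_2(1/t).
\end{equation}
Here $L(t)=-N(a)(t-a^2\bar t)$, the $a_i$ are constants, and the $h_i$ are
harmonic near $0$. In particular, $y$ takes the value $\infty$ at $a$ with local
degree one. Counting degrees, each point outside $K$ has one preimage and each
interior point of $K$ has none. As $y$ is open, it is a diffeomorphism from the
punctured open disc onto $\R^2\setminus K$. We regard $U_*$ as a function of
$y$. The formulas for $dy$ and $dU_*$ give
\begin{equation}\label{eq:gauss}
DU_*=\frac{2\bar z}{1-|z|^2},\qquad S(DU_*)=\frac{1+|z|^2}{1-|z|^2}.
\end{equation}

We have $|L(t)|^2+(q\cdot L(t))^2=N(a)^2(1+a^2)^2|t|^2$. So \eqref{eq:end} shows
that, near infinity and up to a constant, $U_*=q\cdot y+s\Gamma_q+g$ with
$D^jg=O(|y|^{-1-j}\log|y|)$ for all $j$. By \eqref{eq:gauss}, the
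divergence-free field $X(DU_*)$ tends to the inner normal on $\partial K$. Hence
$s$ is the perimeter of $K$.

\smallskip
\noindent{\bf Step 2.} We prove (b). Let $\theta$ equal $1$ for
$|z|\le1-2\tau$ and $0$ for $|z|\ge1-\tau$, and be linear in $|z|$ in between.
Extend it by $0$ to $K$. By conformality and \eqref{eq:gauss},
\[
\int A(DU_*)D\theta\cdot D\theta\,dy
=\int_{|z|<1}S(DU_*)^{-2}|D_z\theta|^2=O(\tau).
\]

\smallskip
\noindent{\bf Step 3.} We prove (a). Since $K$ is uniformly convex, there is a
smooth concave function $U_1$ on a neighborhood of $K$ with $U_1=U_*$ on
$\partial K$. Indeed, take any smooth extension of the boundary values and
subtract a large multiple of a uniformly convex defining function. By
\eqref{eq:gauss}, $\varrho=U_*-U_1$ has negative outward normal derivative in an
exterior collar of $K$. For small $\ep$ and $0<\nu<\ep/2$, set
\[
U=U_*-\nu\,\Theta\Big(\frac{\varrho+\ep}\nu\Big)
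\]
in the collar. This equals $U_1-\ep$ near $\partial K$, and equals $U_*$ where
$\varrho\le-2\ep$. Extend it to $\R^2$ by these two functions. In the transition
region,
\[
\cM[U]=\frac{\Theta''}\nu A(DU)D\varrho\cdot D\varrho+e(y,\Theta'),\qquad
\text{where }\ e(y,r)=\cM[(1-r)U_*+rU_1](y).
\]
We have $e(y,0)=0$ and $e(y,1)\ge0$. Hence $e(y,r)\ge-C_\ep r(1-r)$ for
$0\le r\le1$ on the compact set $\{|\varrho+\ep|\le\ep/2\}$. By
\eqref{eq:Theta}, $\cM[U]\ge0$ when $\nu$ is small. After a constant is
subtracted, $U$ is the required profile.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonneg}]
Fix $(q,\xi)$. Let $U$ be as in Lemma~\ref{lem:tower}(a), and let $W$ be the
variation with slope $\xi$ that solves
\begin{equation}\label{eq:drift}
\cL_UW=-\cM[U]\,\frac{DU\cdot DW}{1+|DU|^2}.
\end{equation}
By Lemma~\ref{lem:linear} and the inverse function theorem, $U$ is a limit of
profiles $U_\eta$ with slope $q$ and
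$\cM[U_\eta]=\cM[U]+\eta m_q$, $\eta>0$. These are positive. Apply
Lemma~\ref{lem:mean} to them, using $F\ge F_0-1$, and let $\eta\to0$. This gives
$F(q,\xi)\ge\dot s/s$. It remains to show that $\dot s\to0$ as the neighborhood
in (a) shrinks to $K$.

Fix $R$ such that $B_{R/2}$ contains these neighborhoods and the ball in (b).
Let $\Omega=\osc_{B_{2R}}W$. By the maximum principle for \eqref{eq:drift},
$\Omega=\osc_{\partial B_{2R}}W$. Take $\theta$ as in (b), with energy
$\ep^2\le1$. Once the neighborhood is small, $DU=DU_*$ and $\cL_UW=0$ on the
support of $\theta$. Write $A=A(DU_*)$. Caccioppoli's inequality with the cutoff
$\theta\,\zeta(y/2R)$ gives $\int_{B_R}\theta^2ADW\cdot DW\le C\Omega^2$. Here
and below, $C$ is independent of $\ep$ and of the neighborhood. Therefore
\begin{equation}\label{eq:smallflux}
|\dot s|=\Big|\int(1-\theta^2)\cL_UW\Big|
=2\Big|\int\theta\,ADW\cdot D\theta\Big|\le C\ep\,\Omega .
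\end{equation}

To bound $\Omega$, apply Lemma~\ref{lem:linear} to one fixed profile from (a).
We obtain variations $W_0$ and $W_1$ that solve $\cL_{U_*}W_i=0$ outside
$B_{R/2}$, have slopes $\xi$ and $0$, and have $\dot s_0=0$ and $\dot s_1=1$.
Then
\[
Z=W-W_0-\dot s\,W_1\in\cX,\qquad \cL_{U_*}Z=0\quad\text{outside }B_{R/2}.
\]
Test this equation outside $B_R$ with $(Z-\max_{\partial B_R}Z)_+$ and with
$(\min_{\partial B_R}Z-Z)_+$. There is no boundary term at infinity, because
$DZ=O(|y|^{-3/2})$. So outside $B_R$, the function $Z$ lies between its extreme
values on $\partial B_R$. Harnack's inequality in $B_{3R}\setminus B_R$ now
gives $\osc_{\partial B_{2R}}Z\le\vartheta\osc_{\partial B_R}Z$, where
$\vartheta<1$ depends only on $U_*$ and $R$. Hence
\[
\Omega\le\vartheta\,\Omega+C(1+|\dot s|).
\]
Together with \eqref{eq:smallflux}, this gives $|\dot s|\le C\ep$ for small
$\ep$.
\end{proof}

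\section{Vanishing curvature and the proof of Theorem \ref{theo:weak}}
\label{sec:weak}

Let $(p,h)$ be nonresonant. Let $\Sigma_j$ consist of $0$ and all sums of at
most $j$ frequencies of $h$. In every expansion below, the coefficient of
$\delta^j$ has its frequencies in $\Sigma_j$. For $j\le7$, the operator
$\partial$ is invertible on smooth mean-zero functions with frequencies in
$\Sigma_j$. So transport equations along a perturbation of $\omega$ can be
solved order by order, up to constants.

\begin{lemma}\label{lem:cubic}
Let $u=p\cdot x+v$, where $v=\delta\varphi+\sum_{j=2}^7\delta^jv_j$ and each $v_j$
is smooth with frequencies in $\Sigma_j$. Write $S=S(Du)$, $X=X(Du)$ and
$\kappa=\diver X$. Every probability measure $\nu$ on $\T^2$ that is invariant
under the flow of $X$ satisfies
\[
-\int S\kappa\,d\nu=\cC\delta^3+O(\delta^4),
\]
uniformly in $\nu$.
\end{lemma}

\begin{proof}
Solving order by order, we find a periodic function $w$, a constant $\lambda$,
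and a periodic function $\rho=1+\delta\rho_1+\cdots$ of mean $1$, all polynomial
in $\delta$, such that
\[
X\cdot Dw-S\kappa=\lambda+O(\delta^4),\qquad \diver(\rho X)=O(\delta^4).
\]
No constant appears in the second equation, because a divergence has mean zero.
Integrating the first equation against $\nu$ and against $\rho$ gives
$\int S\kappa\,d\nu=\langle\rho S\kappa\rangle+O(\delta^4)$. Next,
\[
\langle\rho\kappa\rangle=\langle\diver(\rho X)\log\rho\rangle=O(\delta^4),\qquad
\langle\kappa\,\partial v\rangle=-\langle\partial S\rangle=0 .
\]
Also $S=|P|+\partial v+\delta^2Q(D\varphi)/(2|P|)+O(\delta^3)$ and
$\kappa=\delta\,\Box\varphi/|P|+O(\delta^2)$. In particular,
$\rho_1=-\psi/|P|$. Hence
\[
\langle\rho S\kappa\rangle
=\frac{\delta^3}{|P|^2}\Big\langle\Big(-\psi\,\partial\varphi+\frac12Q(D\varphi)\Big)\Box\varphi\Big\rangle+O(\delta^4).
\]
Since $\Box\varphi=\partial\psi$, we have
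$-\langle\psi\,\partial\varphi\,\Box\varphi\rangle=\frac12\langle\psi^2\partial^2\varphi\rangle$.
The claim follows from \eqref{eq:BC}.
\end{proof}

\subsection*{An example with three modes}

Let $p\ne0$. Write $k=(a,b)$ in an orthonormal basis whose first vector is
$p/|p|$. Choose linearly independent $k_1,k_2\in2\pi\Z^2$ in the quadrant
$\{a>0,\,b>0\}$ such that $p\cdot(m_1k_1+m_2k_2)\ne0$ for all integers with
$0<|m_1|+|m_2|\le14$. This is possible because these conditions define a
nonempty open cone in $\R^4$. Put $k_3=-k_1-k_2$ and $\tau_i=b_i/a_i>0$, and let
\begin{equation}\label{eq:triad}
\varphi=\sum_{i=1}^3\cos(k_i\cdot x),\qquad h=-\partial\varphi .
\end{equation}
Then $(p,h)$ is nonresonant. With $Q_i=Q(k_i)=|P|^{-2}a_i^2+b_i^2$, we have
\[
\psi=-\sum_i\frac{Q_i}{\omega\cdot k_i}\sin(k_i\cdot x).
\]
Only products of three different modes contribute to $\cC$, and
$\langle\sin(k_1\cdot x)\sin(k_2\cdot x)\cos(k_3\cdot x)\rangle=-\frac14$. Let
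$Q(\cdot,\cdot)$ be the bilinear form of $Q$, and put
\[
\mathsf D=a_1b_2-a_2b_1,\qquad \mathsf e=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1 .
\]
Substituting $k_3=-k_1-k_2$ in the cyclic sums below, we obtain
\begin{align*}
\langle\psi^2\partial^2\varphi\rangle
&=\frac12\sum_{\rm cyc}\frac{Q_1Q_2\,a_3^2}{a_1a_2}
=\frac{\mathsf D^2}2\big(|P|^{-2}-\mathsf e\big),\\
\langle Q(D\varphi)\Box\varphi\rangle
&=\frac12\sum_{\rm cyc}Q(k_1,k_2)\,Q_3=-\mathsf D^2|P|^{-2}.
\end{align*}
Therefore
\begin{equation}\label{eq:Cpositive}
\cC=\frac{\mathsf D^2}{4|P|^2}\big(|P|^{-2}+\mathsf e\big)>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:main} for $d_0=0$]
With $\varphi$ as in \eqref{eq:triad}, let $u=p\cdot x+\delta\varphi$ and
$f=-S(Du)$. Then (i) and (ii) hold.

We first choose $\delta$ so that the flow of $X=X(Du)$ is uniquely ergodic.
Assume $p_1\ne0$, the case $p_2\ne0$ being symmetric. For small $\delta$, the
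circle $\{x_1=0\}$ is a global cross-section, and the rotation number of the
return map is continuous in $\delta$. Let
$\chi_1=-\sum_ik_i\cos(k_i\cdot x)/(p\cdot k_i)$. For a suitable periodic
$\chi_2$,
\[
(Du\cdot D)(x+\delta\chi_1+\delta^2\chi_2)
=p-\frac{\delta^2}2\sum_i\frac{|k_i|^2k_i}{p\cdot k_i}+O(\delta^3).
\]
The right side gives the asymptotic direction of the orbits. Its component
orthogonal to $p$ is $-\frac{\delta^2}{2|p|}\sum_i|k_i|^2\tau_i+O(\delta^3)$,
which is nonzero for small $\delta>0$. So the rotation number is not constant
near $\delta=0$, and it is irrational for some arbitrarily small $\delta$. For
such $\delta$, the return map and hence the flow $\Phi_t$ of $X$ have a unique
invariant probability measure. Call the latter measure $\nu$. By
Lemma~\ref{lem:cubic} and \eqref{eq:Cpositive}, we can fix such a $\delta$ with
$\lambda:=-\int S\kappa\,d\nu>0$.

The smooth function $w_T=-\frac1T\int_0^T(T-t)(S\kappa)\circ\Phi_t\,dt$
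satisfies
\[
X\cdot Dw_T-S\kappa=-\frac1T\int_0^T(S\kappa)\circ\Phi_t\,dt .
\]
By unique ergodicity, the right side tends to $\lambda$ uniformly as
$T\to\infty$. For fixed $T$,
\[
H_d[u+dw_T]=d\,(X\cdot Dw_T-S\kappa)+O(d^2).
\]
Thus \eqref{eq:comparison} gives $c(d)/d\to\lambda$ as $d\to0^+$. Finally,
replacing $f(x)$ by $f(Nx)$ with $N\in\mathbb N$ replaces $c(d)$ by $c(Nd)$.
Take $N>\Lambda/\lambda$.
\end{proof}

\subsection*{An expansion that is uniform as $d\to0^+$}

Now let $f=\delta h$ for a general nonresonant pair $(p,h)$. The linearization
of $H_d$ at $p\cdot x$ is $\partial-d\,\Box$. Its symbol
$i\omega\cdot k+dQ(k)$ has modulus at least $|\omega\cdot k|$. Solving order by
order, we find
\[
\bar u_d=p\cdot x+\sum_{j=1}^7\delta^jv_j(x,d),\qquad
\bar c(d)=|P|+\sum_{j=2}^7\delta^j\alpha_j(d),
\]
with $\langle v_j\rangle=0$ and $v_1(\cdot,0)=\varphi$, such that
\begin{equation}\label{eq:approx}
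H_d[\bar u_d]=\bar c(d)+\delta^8\mathcal R(x,d,\delta).
\end{equation}
All these functions are smooth for $x\in\T^2$ and $d,\delta\in[0,1]$. By
\eqref{eq:comparison}, $c_\delta(d)=\bar c(d)+O(\delta^8)$. We need an error
that also vanishes with $d$.

\begin{lemma}\label{lem:uniform}
For small $\delta$ and all $d\in(0,1]$,
\[
c_\delta(d)-c_\delta(0)=\bar c(d)-\bar c(0)+O(d\,\delta^4).
\]
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} We construct periodic Lipschitz functions $\phi^\pm$
that satisfy
\begin{equation}\label{eq:phi}
S(D\bar u_0+D\phi^\pm)+\delta h=c_\delta(0)
\end{equation}
at every point of differentiability, and such that, in the sense of
distributions,
\begin{equation}\label{eq:semi}
|D\phi^\pm|\le C\delta^4,\qquad D^2\phi^-\le C\delta^4I,\qquad
D^2\phi^+\ge-C\delta^4I .
\end{equation}
After squaring, \eqref{eq:phi} becomes $|D\phi|^2+2D\bar u_0\cdot D\phi+r=0$,
where $\|r\|_{C^2}\le C\delta^8$ by \eqref{eq:approx}. Solving order by order
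again, choose coordinates $y=x+\sum_{j=1}^7\delta^j\chi_j(x)$ on $\T^2$ such that
$(D\bar u_0\cdot D)y$ is a constant vector up to $O(\delta^8)$ in $C^2$. In
these coordinates the equation is $\mathcal H(y,D\phi)=0$, where
\[
\mathcal H(y,\xi)=\xi\cdot B(y)\xi+b(y)\cdot\xi+r(y),\qquad
\|B-I\|_{C^2}\le C\delta,\quad \|Db\|_{C^1}+\|r\|_{C^2}\le C\delta^8 .
\]
The ergodic constant of $\mathcal H$ is $0$, by the definition of $c_\delta(0)$.

For $\nu>0$, let $\phi$ be a smooth periodic solution of
$-\nu\Delta\phi+\mathcal H(y,D\phi)=\text{const}$. Let $m\ge0$ be the maximum of
$\phi_{ee}(y)$ over all $y$ and all unit vectors $e$. By periodicity,
$|D\phi|\le Cm$. Differentiate the equation twice in a maximizing direction
$e$. At the maximum point,
\[
|D\phi_e|^2\le C(\delta^8+\delta m)|D\phi_e|+C(\delta^8+\delta^8m+\delta m^2),
\qquad |D\phi_e|\ge m .
\]
Hence $m^2\le C\delta^8+C\delta m^2$, and so $m\le C\delta^4$. Return to the
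coordinate $x$ and let $\nu\to0$ along a subsequence. After normalization, the
limit is a viscosity solution $\phi^-$ with the bounds \eqref{eq:semi}.

The ergodic constant of a convex coercive Hamiltonian $\mathcal H$ equals
$\inf_{\phi\in C^1(\T^2)}\max_y\mathcal H(y,D\phi)$; see \cite{Tran}. So
$\mathcal H(y,-\xi)$ also has ergodic constant $0$. Apply the same argument to
it, and let $\phi^+$ be the negative of the resulting solution.

\smallskip
\noindent{\bf Step 2.} Let $u_d$ solve $H_d[u_d]=c_\delta(d)$, and put
$z=u_d-\bar u_d$. At a maximum point of $z-\phi^-$, the semiconcave function
$\phi^-$ is differentiable, $Dz=D\phi^-$, and $D^2z\le C\delta^4I$. Since
$|D\bar u_d-D\bar u_0|\le Cd$, we have at this point
\begin{align*}
c_\delta(d)-H_d[\bar u_d]
&\ge S(D\bar u_d+Dz)-S(D\bar u_d)-Cd\delta^4\\
&\ge S(D\bar u_0+Dz)-S(D\bar u_0)-Cd\delta^4
=c_\delta(0)-H_0[\bar u_0]-Cd\delta^4 .
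\end{align*}
As $|\mathcal R(x,d,\delta)-\mathcal R(x,0,\delta)|\le Cd$, the lower bound
follows from \eqref{eq:approx}. At a minimum point of $z-\phi^+$ the
inequalities are reversed, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:weak}]
Each product $\partial_iv_1\,\partial_{jl}v_1$ has mean zero. So averaging the
equation of order $\delta^2$ gives, as in \cite{LXY},
\[
\alpha_2(d)=\frac{\langle Q(Dv_1)\rangle}{2|P|}
=\frac1{2|P|}\sum_k\frac{Q(k)|h_k|^2}{(\omega\cdot k)^2+d^2Q(k)^2},
\]
where the sum is over the frequencies of $h$ and $h_k$ are its Fourier
coefficients. Hence $\alpha_2(0)-\alpha_2(d)=d^2\cB(d)$, where $\cB(d)$ is
positive and decreasing, and $\cB(d)=\cB+O(d^2)$.

Differentiate \eqref{eq:approx} at $d=0$. With $S$, $X$ and $\kappa$ computed
from $\bar u_0$, we get
\[
X\cdot D(\partial_d\bar u_d|_{d=0})-S\kappa=\bar c\,'(0)+O(\delta^8).
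\]
Integrating against an invariant measure and using Lemma~\ref{lem:cubic}, we
find $\alpha_3'(0)=\cC$. Lemma~\ref{lem:uniform} now gives
\[
\frac{c_\delta(d)-c_\delta(0)}{\delta^2d}
=\cC\delta-\cB(d)\,d+O(\delta d+\delta^2)\qquad\text{for }0<d\le1 .
\]
If $K_1$ is large and $\delta$ is small, the right side is negative for
$K_1\delta\le d\le1$. For $d\le K_1\delta$, it equals
$\cC\delta-\cB d+O(\delta^2)$. This proves both inequalities for $d\le1$.

For $d\ge1$, the functions $v_1$ and $v_2$ are $O(1/d)$ in $C^2$. Using
$p\cdot x+\delta v_1+\delta^2v_2$ in \eqref{eq:comparison}, we get
$c_\delta(d)=|P|+\delta^2\alpha_2(d)+O(\delta^3)$ uniformly in $d\ge1$. Since
$\alpha_2(d)\le\alpha_2(1)<\alpha_2(0)$, it follows that
$c_\delta(d)<c_\delta(0)$ for small $\delta$. The last assertion of the theorem
is \eqref{eq:Cpositive}.
\end{proof}

\appendix
\section{The linearized equation on the plane}\label{sec:appendix}

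\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $\cP_0=-A(q):D^2$ and $\cP_1=\cL_U+b\cdot D$, and put
$\cP_t=(1-t)\cP_0+t\cP_1$ for $0\le t\le1$. The operator $\cP_1$ maps every
variation into $\cY$. So it suffices to show that it is an isomorphism onto
$\cY$ from the space of functions $Z=a\tilde\Gamma_q+z$, where
$(a,z)\in\R\times\cX$. Continuous dependence then follows from the continuity
of inversion.

Each $\cP_t$ is injective on this space. Indeed, $Z$ tends to $0$, $+\infty$ or
$-\infty$ at infinity, so it attains a global extremum. If $\cP_tZ=0$, the
strong maximum principle shows that $Z$ is constant, and hence zero.

The operator $\cP_0$ is onto. Given $h\in\cY$, let $a=\int h$. Splitting the
convolution integral at radius $|y|/2$ gives
$\Gamma_q*h-a\Gamma_q=O(|y|^{-1/2})$ at infinity. Interior Schauder estimates
\cite{GT} on rescaled annuli then give $\Gamma_q*h-a\tilde\Gamma_q\in\cX$.

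The second-order and first-order coefficients of $\cP_t-\cP_0$ are bounded in
$C^0_1$ and $C^0_2$, respectively. Hence
\[
\|(\cP_t-\cP_0)Z\|_{\cY}\le C\big(|a|+\|z\|_{C^2_0}\big)
\le C\big(\|\cP_tZ\|_{\cY}+|a|+\|z\|_{L^\infty}\big),
\]
where the second inequality is again the rescaled Schauder estimate. Since
$\cP_0$ is an isomorphism,
\[
|a|+\|z\|_{\cX}\le C\big(\|\cP_tZ\|_{\cY}+|a|+\|z\|_{L^\infty}\big).
\]
The embedding $\cX\subset L^\infty$ is compact and every $\cP_t$ is injective.
So the last two terms can be dropped, with a constant that is uniform in $t$.
The method of continuity completes the proof.
\end{proof}

\end{document}
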